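\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title{AI Monoculture with Many Sellers and Many Prices:\\ Exact Thresholds for Supracompetitive Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An AI model that prices for competing sellers and is retrained on their profits can learn to keep prices high. Cao and Hu (2026) found the output fidelity at which this becomes possible in one family of $2\times2$ games, and asked how it varies with the number of sellers $N$. We give a closed-form criterion for every two-price market in which undercutting pays, allowing any $N$, asymmetric profits, and any batch size. We prove that the criterion defines a single fidelity threshold under every discrete-choice demand system. Bertrand competition has the highest threshold in this class, namely $1-(1+o(1))\log\Gamma/N$, where $\Gamma>1$ is the ratio of collusive to competitive profit. In covered markets with independent log-concave tastes, entry strictly raises the threshold, and we identify its limit. With an outside option, entry can instead create supracompetitive pricing.

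For larger price menus, we show that a single threshold need not exist. Under linear demand it does, and we compute it for every $N$ and every odd menu size $K$. It is of order $1/K$, so no fixed fidelity is safe on all price grids. Finally, for generic games at high fidelity, we prove almost-sure convergence and list all possible limits. In standard pricing games, every price between the Nash and monopoly levels can prevail.
\end{abstract}

\section{Introduction}

Sellers who take pricing advice from the same AI model receive correlated recommendations. This correlation matters when the model is retrained. A seller who was told to price high tends to face rivals who were told the same, so a high price can look profitable in the data even though every seller would gain by undercutting.

Cao and Hu (2026) made this mechanism precise. In their symmetric duopoly with two prices and a payoff parameter $r\in(1,2)$, competitive pricing is the only long-run outcome when the output fidelity is below $\frac12\bigl(1+\sqrt{(2-r)/r}\bigr)$. Above that value, a stable supracompetitive outcome appears as well. This suggests two remedies: lower the fidelity, or bring in more sellers. Cao and Hu leave the effect of the second as an open question. The first also needs scrutiny, because it presumes that a threshold exists in markets other than theirs. When is there a threshold, and how does it depend on market structure?

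{\bf Model.} We keep the learning rule of Cao and Hu and replace their game by an arbitrary one with $N$ sellers and $K$ prices. In each round, the shared model draws a latent price from a distribution $\theta$, its \emph{propensity}. Each seller receives that price with probability $\rho$, the \emph{output fidelity}. After every $b$ rounds, the model shifts weight toward the prices that earned more when they were recommended.

{\bf Results.} We first solve the two-price case. The sign of one explicit function of $\rho$ decides whether supracompetitive pricing is possible (Proposition~\ref{prop:long}). Our main result, Proposition~\ref{prop:threshold}, shows that this function changes sign at most once under every discrete-choice demand system, with arbitrary asymmetry and correlation in tastes. The same argument covers linear demand and recovers the Cao--Hu threshold.

We then answer their question about entry (Proposition~\ref{prop:entry}). The threshold is governed by the number of sellers that could win a given consumer by undercutting. When that number grows with $N$, entry pushes the threshold toward one, though never faster than under Bertrand competition. Under logit demand the threshold stays bounded away from one. When consumers have an outside option, entry can create a supracompetitive phase where there was none.

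The natural conjecture is that the single threshold extends to all price menus. We disprove it (Proposition~\ref{prop:nothreshold}) and prove two results in its place. Under linear demand, we find the exact threshold on uniform grids centered at the Nash price, and show that it vanishes as the grid is refined (Proposition~\ref{prop:linear}). For generic games, we classify all long-run outcomes at high fidelity (Proposition~\ref{prop:folk}).

\section{Literature Review}

Three lines of work bear on our results.

{\bf Algorithmic monoculture.} Kleinberg and Raghavan (2021) study the welfare cost of relying on a common algorithm. Our model and the duopoly phase transition are due to Cao and Hu (2026). Our Propositions~\ref{prop:drift}--\ref{prop:threshold} extend their classification of long-run outcomes for $\rho<1$, and the proof of Proposition~\ref{prop:long} reuses their monotone-update and barrier arguments. Han et al.\ (2026) add a buyer who steers the shared model through prompts, while keeping the same two sellers and payoff matrix. Keppo et al.\ (2026) find experimentally that collusion among separate language-model agents weakens as their number grows. We know of no earlier threshold result for the shared-model dynamics with general demand or more than two sellers.

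{\bf Correlation and algorithmic collusion.} Calvano et al.\ (2020) obtain collusion through learned punishments. Hansen et al.\ (2021), Banchio and Mantegazza (2022), and Light and Wang (2026) trace high prices to correlation between sellers' experiments or value estimates. Light and Wang allow many sellers and general demand, with each seller estimating demand locally under a given experimentation structure. Here there is one learner, and the correlation changes with the propensity being learned. Replicator dynamics driven by conditional expected payoffs appear in Skyrms (1994).

{\bf Demand systems and stochastic approximation.} Our reduction of discrete choice to a count of contending sellers has the form of the consideration-set models of Burdett and Judd (1983) and Armstrong and Vickers (2022). The role of taste tails in large markets is known for static markups from Perloff and Salop (1985) and Gabaix et al.\ (2016). Our probabilistic tools come from Bena\"im (1999) and from the nonconvergence theory of Pemantle (1990) and Brandi\`ere and Duflo (1996), in the form proved by Raimond and Tarr\`es (2023).

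\section{Model}

{\bf The pricing game.} Each of $N\ge2$ sellers chooses from a common menu of $K\ge2$ prices. Seller $i$ earns $\Pi_i(s)$ at the price profile $s$. Let $u_{am}$ be the profit from charging $a$ when all rivals charge $m$, averaged over sellers. Let $\osc\Pi$ be the difference between the largest and smallest profits in the game.

{\bf Shared AI model.} In each round, a mode $M$ is drawn from the probability vector $\theta$. Given $M=m$, the prices $S_1,\dots,S_N$ are independent, and $Q_{ma}=\PP(S_i=a\mid M=m)$ equals $\rho$ for $a=m$ and $(1-\rho)/(K-1)$ otherwise. We take $\rho\in(1/K,1)$ and write
\[
q=1-\rho,\qquad \omega=\frac{(K-1)\rho}{1-\rho}>1,\qquad \kappa=\frac1{\omega-1}.
\]
Thus $Q_{ma}=(\kappa+\one\{a=m\})/(1+K\kappa)$. A seller receives price $a$ with probability $p_a(\theta)=\sum_m\theta_mQ_{ma}$.

{\bf Preference update mechanism.} Each round gives price $a$ the inverse-probability-weighted score
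\[
D_a=\frac1{Np_a(\theta)}\sum_{i=1}^N\Pi_i(S)\,\one\{S_i=a\}.
\]
Let $\overline D_n$ be the average score over $b$ independent rounds played at $\theta_n$. From a full-support initial propensity $\theta_0$, the model updates by
\begin{equation}\label{eq:update}
\theta_{n+1,a}\ \propto\ \theta_{n,a}\exp(\gamma_n\overline D_{n,a}),\qquad
\gamma_n=\frac{\eta}{(n+1)^\alpha},\quad \eta>0,\quad \alpha\in(1/2,1].
\end{equation}
For $N=K=2$, this is the log-odds recursion of Cao and Hu. We write $b=\infty$ for the recursion in which $\overline D_n$ is replaced by its mean.

Let $U_{am}=\frac1N\sum_i\E[\Pi_i(a,S_{-i})\mid M=m]$. By Bayes' rule, the law of $M$ given $S_i=a$ is $w_ae_a+(1-w_a)\theta$, where $e_a$ is the point mass at $a$ and $w_a=\theta_a/(\theta_a+\kappa)$. The mean score is therefore
\begin{equation}\label{eq:v}
v_a(\theta)=\E D_a=w_aU_{aa}+(1-w_a)(U\theta)_a .
\end{equation}

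\begin{definition}[{\sc Long-Run Outcomes}]
In a game with a unique symmetric Nash price $a^*$, pricing is \emph{competitive} if $\theta_n\to e_{a^*}$. It is \emph{supracompetitive} if the limit inferior of the mean price under $\theta_n$ exceeds $a^*$.
\end{definition}

\section{Analysis}

The mean-field equation of \eqref{eq:update} is
\begin{equation}\label{eq:ode}
\dot\theta_a=F_a(\theta)=\theta_a\bigl(v_a(\theta)-\bar v(\theta)\bigr),\qquad \bar v=\sum_a\theta_av_a .
\end{equation}
For a smooth function $W$, write $\dot W=\nabla W\cdot F$. Call $\theta$ \emph{viable} if $u_{aa}>0$ for every $a$ in its support. The following lemma adapts standard tools to our setting.

\begin{lemma}[{\sc Learning and the Mean-Field Equation}]\label{lem:tools}
Part (i) holds for $b\le\infty$, and parts (ii)--(iv) hold for $b<\infty$.
\begin{enumerate}[(i)]
\item Almost surely, if $\limsup_n[v_a(\theta_n)-v_{a'}(\theta_n)]<0$ for some $a'$, then $\theta_{n,a}\to0$.
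\item Almost surely, the set $\Lambda$ of limit points of $(\theta_n)$ is compact, connected, and invariant under \eqref{eq:ode}, and has the following property. If $W$ is smooth, $y\in\mathbb R$, and $\dot W>0$ on $\Lambda\cap\{W=y\}$, then $\Lambda\cap\{W=y\}$ is empty.
\item If the Jacobian of $F$ at a viable rest point $\theta^*$ has an eigenvalue with positive real part, then $\PP(\theta_n\to\theta^*)=0$.
\item An attractor whose basin contains a viable point contains $\Lambda$ with positive probability.
\end{enumerate}
\end{lemma}

\subsection{Two-Price Markets}

We begin with the drift between two prices $L<H$, in a form that also applies inside larger menus. Suppose the propensity puts weight $\theta$ on $H$ and $1-\theta$ on $L$, and let $\Delta(\theta)=v_H-v_L$.

\begin{proposition}[{\sc Sign of the Drift}]\label{prop:drift}
Suppose $g_L=U_{LL}-U_{HL}>0$ and $g_H=U_{LH}-U_{HH}>0$. Define
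\[
\Psi=(\omega^2-1)(U_{HH}-U_{HL})-\bigl(\omega\sqrt{g_L}+\sqrt{g_H}\bigr)^2,\qquad B=\sqrt{g_Lg_H}+\frac{\Psi}{2\omega}.
\]
\begin{enumerate}[(i)]
\item If $\Psi<0$, then $\Delta<0$ on $[0,1]$.
\item If $\Psi\ge0$, the zeros of $\Delta$ are the points $0<\theta_-\le\theta_+<1$ given by
\[
\frac{\theta_\pm}{1-\theta_\pm}=\frac{B\pm\sqrt{B^2-g_Lg_H}}{g_H}.
\]
They are distinct and simple if $\Psi>0$, and coincide if $\Psi=0$. The drift is positive between them and negative outside them.
\item At a zero of $\Delta$, the common value $c=v_H=v_L$ satisfies $U_{HL}<U_{LL}<c<U_{HH}<U_{LH}$.
\end{enumerate}
\end{proposition}

Now let $K=2$, and identify $\theta_n$ with the weight on $H$. Let $\pi_H(x)$ and $\pi_L(x)$ be the expected profits of the two prices, averaged over sellers, when rivals independently price high with probability $x$. Then $U_{aH}=\pi_a(\rho)$ and $U_{aL}=\pi_a(q)$. The gain from undercutting is $g=\pi_L-\pi_H$.

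\begin{assumption}[{\sc Undercutting Pays}]\label{ass}
We have $g>0$ on $[0,1]$, $\pi_H(1)>0$, and $\pi_L(0)>0$.
\end{assumption}

The first condition is weaker than strict dominance of $L$. The index $q^2\Psi$ becomes
\begin{equation}\label{eq:psi}
\psi(\rho)=(2\rho-1)\bigl[\pi_H(\rho)-\pi_H(1-\rho)\bigr]-\Bigl(\rho\sqrt{g(1-\rho)}+(1-\rho)\sqrt{g(\rho)}\Bigr)^2 .
\end{equation}

\begin{proposition}[{\sc Long-Run Pricing with Any Number of Sellers}]\label{prop:long}
Let $K=2$, let Assumption~\ref{ass} hold, and let $\theta_0\in(0,1)$.
\begin{enumerate}[(i)]
\item If $\psi(\rho)<0$, then $\theta_n\to0$ almost surely, for every $b\le\infty$.
\item If $\psi(\rho)\ge0$ and $b<\infty$, then $\theta_n$ converges almost surely to $0$ or $\theta_+$. Expected profit is higher at $\theta_+$ than at $0$. If $\psi(\rho)>0$, both limits have positive probability.
\item Let $\psi(\rho)\ge0$ and $\eta\osc\Pi\le2$. For $b=\infty$, $\theta_n\to0$ if $\theta_0<\theta_-$, and $\theta_n\to\theta_+$ if $\theta_0>\theta_-$. If $\psi(\rho)>0$ and $b<\infty$, the limit differs from this one with probability at most $2\exp(-c_*b(\theta_0-\theta_-)^2)$, where $c_*>0$ does not depend on $b$ or $\theta_0$.
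\end{enumerate}
\end{proposition}

Proposition~\ref{prop:long} treats each fidelity separately. It does not say that the supracompetitive fidelities form an interval. Raising $\rho$ makes a recommendation more informative about rivals, but it also changes what a seller earns in each mode, and the two effects can conflict. Consumer choice resolves this conflict.

\begin{definition}[{\sc Discrete-Choice Market}]
Each consumer has a strict ranking of all offers (seller, price) and an outside option, and takes the best one available. At any given seller, a lower price is ranked higher. The distribution of rankings is arbitrary. The margin on a sale depends only on the price. With two prices, we normalize the mass of consumers to $1$ and the margins to $1$ at $L$ and $r>1$ at $H$. The market is \emph{covered} if the outside option is always ranked last.
\end{definition}

This class includes logit, probit, mixed logit, Hotelling, Salop, and Bertrand demand. In a two-price market, call seller $i$ a \emph{contender} for a consumer if $(i,L)$ is ranked above the outside option and above every high-price offer. Let $\nu$ be the number of contenders for a random consumer. Let $\mathcal H$ be the event that some high-price offer is ranked above the outside option.

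\begin{lemma}[{\sc Contender Representation}]\label{lem:contender}
In every two-price discrete-choice market,
\[
Nx\,\pi_H(x)=r\,\E[x^\nu\one_{\mathcal H}],\qquad N(1-x)\,\pi_L(x)=1-\E[x^\nu].
\]
In particular,
\begin{equation}\label{eq:curv}
x\,\pi_H(x)\text{ is convex and }(1-x)\,\pi_L(x)\text{ is concave on }[0,1].
\end{equation}
\end{lemma}

Condition \eqref{eq:curv} also holds whenever $\pi_H$ and $\pi_L$ are affine and increasing, as under linear demand for substitutes.

\begin{proposition}[{\sc Unique Fidelity Threshold}]\label{prop:threshold}
Suppose Assumption~\ref{ass} and \eqref{eq:curv} hold, and let $\Gamma=\pi_H(1)/\pi_L(0)$. If $\Gamma\le1$, then $\psi<0$ on $(1/2,1)$. If $\Gamma>1$, then $\psi$ has exactly one zero $\rho_c\in(1/2,1)$, and is negative below it and positive above it. Hence pricing is almost surely competitive for $\rho<\rho_c$, and the dynamics are bistable for $\rho_c<\rho<1$.
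\end{proposition}

The proof rests on a convexity argument. Raising $\rho$ spreads the two mode-specific frequencies of high prices, $1-\rho$ and $\rho$, further apart. By \eqref{eq:curv}, such a spread favors the total profit of high-price sellers over that of low-price sellers.

In the Cao--Hu game, $\pi_H(x)=r+rx$ and $\pi_L(x)=2+rx$. Thus $\psi(\rho)=r(2\rho-1)^2-(2-r)$, which gives their threshold. Since $\osc\Pi=2$ in that game, the step-size condition in Proposition~\ref{prop:long}(iii) is their condition $\eta\le1$.

\begin{example}[{\sc The Curvature Condition Cannot Be Dropped}]
Let $N=21$. A seller with $k$ high-price rivals earns $1+k/20$ at $H$, and $1+k/20+10^{-3}+10^3\one\{k=20\}$ at $L$. Then $L$ is dominant, profits increase in rivals' prices, $\pi_H(x)=1+x$, and $g(x)=10^{-3}+10^3x^{20}$. Substitution gives $\psi(0.6)>0.04-0.01$, $\psi(0.9)<0.64-1.2$, and $\psi(1)>0$. As fidelity rises, supracompetitive pricing appears, disappears, and returns. \qed
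\end{example}

\begin{remark}[{\sc Perfect Fidelity}]
At $\rho=1$, the drift is the constant $\pi_H(1)-\pi_L(0)$, so the large-batch recursion converges to $1$ when $\Gamma>1$. Finite batches behave differently. If the mode is $L$ in every round, the log-odds fall by at least $\gamma_n\pi_L(0)$ at step $n$. For $\alpha<1$, the resulting sequence $(\theta_n)$ is summable, so this event has probability $\prod_n(1-\theta_n)^b>0$. Competitive pricing thus has positive probability. The argument is unchanged if the weights are clipped, contrary to Remark~1 of Cao and Hu (2026).
\end{remark}

\subsection{The Number of Sellers}

By Lemma~\ref{lem:contender}, the number of sellers affects the threshold only through the joint law of $\nu$ and $\one_{\mathcal H}$. The Bertrand market is the covered market with $\nu=N$. Write $\rho^B(N,r)$ for its threshold, which exists for $1<r<N$.

\begin{proposition}[{\sc Effect of Entry}]\label{prop:entry}
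Consider two-price discrete-choice markets satisfying Assumption~\ref{ass} and $\Gamma>1$.
\begin{enumerate}[(i)]
\item {\sc (Sharp Bound).} Every such market has $\rho_c\le\rho^B(N,\Gamma)$. For fixed $\Gamma$, we have $N(1-\rho^B(N,\Gamma))\to\log\Gamma$.
\item {\sc (Large Covered Markets).} Take a sequence of covered markets with the same $r$ and contender counts $\nu_N$. Then $\rho_c(N)\to1$ if and only if
\[
\limsup_{N\to\infty}\PP(\nu_N\le j)\le1/r\quad\text{for every }j.
\]
If $s_N\to\infty$ and $\nu_N/s_N$ converges in law to $Z\in(0,\infty)$, then $s_N(1-\rho_c(N))$ converges to the root $\tau$ of $r\,\E e^{-\tau Z}=1$.
\item {\sc (Independent Tastes).} In a covered market, let utility be $\xi_i$ minus price, with price gap $\delta>0$. Let the $\xi_i$ be i.i.d.\ with a continuous log-concave survival function $\bar G$, and let $\beta\in[0,1)$ be the limit of $\bar G(y+\delta)/\bar G(y)$ at the top of the support. If Assumption~\ref{ass} holds for $N_0$ sellers, it holds for all $N\ge N_0$, and $\rho_c(N)$ is strictly increasing. Its limit is $1$ if $\beta=0$. Otherwise, the limit is the unique root in $(1/2,1)$ of
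\begin{equation}\label{eq:limit}
r\beta(1-\beta)(2\rho-1)^2=(1-r\beta)\Bigl(\rho\sqrt{1-(1-\beta)\rho}+q\sqrt{1-(1-\beta)q}\Bigr)^2 .
\end{equation}
\end{enumerate}
\end{proposition}

Normal and uniform tastes have $\beta=0$, so enough entry restores competition at any fixed $\rho<1$. Logit tastes have $\beta=e^{-\delta}>0$, so a range of fidelities remains supracompetitive however many sellers enter. In an uncovered market, entry also makes the outside option less attractive relative to the best offer, and this can reverse its effect.

\begin{example}[{\sc Entry Can Create Supracompetitive Pricing}]
Take logit demand with $r=3/2$, weight $1$ on each low offer, weight $1/2$ on each high offer, and weight $w\ge1$ on the outside option. A seller whose rivals have total weight $R$ earns $1/(w+1+R)$ at $L$ and $\frac34/(w+\frac12+R)$ at $H$. Since $w+R>1$, the low price is dominant. Here $\Gamma=3(w+N)/(4w+2N)$, which exceeds $1$ exactly when $N>w$.

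With at most $w$ sellers, pricing is therefore competitive at every $\rho<1$. With more than $w$ sellers, a supracompetitive phase exists. As $N\to\infty$, we have $N\pi_L(x)\to1/(1-x/2)$ and $N\pi_H(x)\to\frac34/(1-x/2)$. The threshold thus tends to the root of \eqref{eq:limit} with $\beta=1/2$, which is about $0.826$. \qed
\end{example}

\subsection{Larger Price Menus}

With more than two prices, an erroneous recommendation can price a seller out of the market. Noise then softens competition among the remaining sellers, and this can destroy the threshold structure.

\begin{proposition}[{\sc No Single Threshold for General Menus}]\label{prop:nothreshold}
There is a discrete-choice market with $100$ sellers and a finite menu that has the following properties. The lowest price $L$ is the unique best reply to any i.i.d.\ pricing by rivals, and the next price $H$ satisfies $u_{HH}>u_{LL}$. For every $b<\infty$, supracompetitive pricing has positive probability at $\rho=1/4$ and at $\rho=3/4$, whereas pricing is almost surely competitive at $\rho=1/2$.
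\end{proposition}

Under linear demand, the threshold survives. Let the prices, net of cost, be $P^*+jh$ for $|j|\le J$, where $K=2J+1\ge3$ and $0<Jh\le P^*/2$. A seller who charges $P$ while rivals charge $\bar P$ on average sells $(2-\zeta)P^*-P+\zeta\bar P$, with $\zeta\in(0,1)$. The Nash price is $P^*$, which has index $0$. We assume $\zeta(1+P^*/h)>1$, which says that a common one-tick increase is profitable. Define
\[
\lambda=\frac{K\rho-1}{K-1}\in(0,1),\qquad \phi=\frac{\zeta P^*}{Kh}.
\]
Then $\omega=1+K\lambda/(1-\lambda)$.

\begin{proposition}[{\sc Exact Threshold Under Linear Demand}]\label{prop:linear}
The equation
\begin{equation}\label{eq:linthr}
\zeta\lambda\Bigl(1+\frac{P^*}h\Bigr)=\frac{\bigl(\omega+\sqrt{1-\zeta\lambda}\bigr)^2}{\omega^2-1}
\end{equation}
determines a unique $\rho_c\in(1/K,1)$. For every $N\ge2$ and $b<\infty$, the following hold.
\begin{enumerate}[(i)]
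\item If $\rho<\rho_c$, pricing is almost surely competitive. If $\rho>\rho_c$, competitive and supracompetitive pricing both have positive probability.
\item If $K\to\infty$ with $Kh$ fixed, then $K\rho_c\to1+(1+\sqrt{1+8\phi})/(2\phi)$.
\item Let $\epsilon>0$ solve $4\epsilon(1+8\epsilon)=\phi$, and let $1\le m\le\min\{J,\epsilon\lambda K\}$. With positive probability, $\liminf_n\theta_{n,m}\ge3/4$ and the mean price under $\theta_n$ has limit inferior at least $P^*+mh/2$.
\end{enumerate}
\end{proposition}

Part (iii) shows that the vanishing threshold has a substantial effect on prices. At any fixed fidelity, a markup bounded away from zero can persist on all sufficiently fine grids of a given width.

Our last result needs no demand structure. Call a price $m$ \emph{sustainable} if there is no price $a$ with both $u_{am}>u_{mm}$ and $u_{aa}>u_{mm}$. In words, no alternative pays both as a unilateral deviation and as a common move.

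\begin{proposition}[{\sc All Outcomes at High Fidelity}]\label{prop:folk}
Consider any game in which the numbers $u_{aa}$ are positive and distinct, and $u_{am}\ne u_{mm}$ for $a\ne m$. There is $\bar\rho<1$, depending only on the game, such that the following holds for $\rho\in(\bar\rho,1)$. Each sustainable price $m$ has a linearly stable rest point $\theta^{(m)}$ with
\[
\theta^{(m)}_a=\kappa\,\frac{(u_{am}-u_{mm})^+}{u_{mm}-u_{aa}}+O(\kappa^2)\qquad(a\ne m).
\]
For every $b<\infty$, $\theta_n$ converges almost surely to one of these points, and each has positive probability.
\end{proposition}

A price is sustainable if common profit is increasing up to it and no upward deviation from it pays. Under linear demand with a generic grid, this covers every price between the Nash and monopoly levels. Undercutting fails to unravel such a price because it limits itself. Once a lower price gains weight of order $\kappa$, a seller who receives it often faces rivals who received it too, and its measured advantage disappears.

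\section{Conclusion}

With two prices, the fidelity threshold is a general feature of consumer choice, and its response to entry is determined by how many sellers contend for each consumer. With larger menus, the threshold can be arbitrarily low or fail to exist, and many price levels can be stable at once. Neither entry nor a fixed amount of recommendation noise is a general safeguard.

Some cases remain open. For menus of three or more prices with nonlinear demand, our classification covers only high fidelity. For two-price markets in which margins differ across sellers, Proposition~\ref{prop:long} applies, but \eqref{eq:curv} must be checked directly. We also assume one provider and a common fidelity. Allowing several providers, each retrained on its own clients, is a natural next step.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Armstrong M, Vickers J (2022) Patterns of competitive interaction. \emph{Econometrica} 90(1):153--191.

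Banchio M, Mantegazza G (2022) Artificial intelligence and spontaneous collusion. arXiv:2202.05946.

Bena\"im M (1999) Dynamics of stochastic approximation algorithms. \emph{S\'eminaire de Probabilit\'es XXXIII}, 1--68.

Birkhoff G (1957) Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85:219--227.

Brandi\`ere O, Duflo M (1996) Les algorithmes stochastiques contournent-ils les pi\`eges? \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32(3):395--427.

Burdett K, Judd KL (1983) Equilibrium price dispersion. \emph{Econometrica} 51(4):955--969.

Calvano E, Calzolari G, Denicol\`o V, Pastorello S (2020) Artificial intelligence, algorithmic pricing, and collusion. \emph{Amer. Econom. Rev.} 110(10):3267--3297.

Cao S, Hu M (2026) Supracompetitive pricing under AI monoculture. arXiv:2601.01279.

Gabaix X, Laibson D, Li D, Li H, Resnick S, de Vries CG (2016) The impact of competition on prices with numerous firms. \emph{J. Econom. Theory} 165:1--24.

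Han X, Wang J, Xu X, Zhu D (2026) Buyer agents against AI pricing monocultures: Prompt optimization in multi-agent markets. arXiv:2612.41794.

Hansen KT, Misra K, Pai MM (2021) Algorithmic collusion: Supra-competitive prices via independent algorithms. \emph{Marketing Sci.} 40(1):1--12.

Keppo J, Li Y, Tsoukalas G, Yuan N (2026) On the fragility of AI agent collusion. arXiv:2603.20281.

Kleinberg J, Raghavan M (2021) Algorithmic monoculture and social welfare. \emph{Proc. Natl. Acad. Sci. USA} 118(22).

Light B, Wang W (2026) Conjectural variations in competitive dynamic pricing: A learning foundation via experimentation design and feedback structure. arXiv:2602.12888.

Pemantle R (1990) Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.} 18(2):698--712.

Perloff JM, Salop SC (1985) Equilibrium with product differentiation. \emph{Rev. Econom. Stud.} 52(1):107--120.

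Raimond O, Tarr\`es P (2023) Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes. arXiv:2311.02978.

Skyrms B (1994) Darwin meets \emph{The Logic of Decision}: Correlation in evolutionary game theory. \emph{Philos. Sci.} 61(4):503--528.
\par}

\newpage
\begin{center}{\bf\large Appendix: Proofs}\end{center}

\noindent\textbf{Proof of Lemma~\ref{lem:tools}.}
The scores are bounded because $p_a\ge q/(K-1)$, and $F$ is smooth on a neighborhood of the simplex. Put $z_{n,a}=\log\theta_{0,a}+\sum_{j<n}\gamma_j\overline D_{j,a}$, so that $\theta_{n,a}\propto e^{z_{n,a}}$. With $\Sigma(\theta)=\operatorname{diag}\theta-\theta\theta^\top$, Taylor's formula gives
\begin{equation}\label{eq:sa}
\theta_{n+1}=\theta_n+\gamma_n\bigl(F(\theta_n)+\varepsilon_{n+1}+O(\gamma_n)\bigr),\qquad \varepsilon_{n+1}=\Sigma(\theta_n)\bigl(\overline D_n-v(\theta_n)\bigr).
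\end{equation}
The $\varepsilon_n$ are bounded martingale differences, and the remainder bound is deterministic.

\paragraph{Part (i).}
The martingale $\sum_{j<n}\gamma_j(\overline D_j-v(\theta_j))$ is bounded in $L^2$, so it converges almost surely. Since $\sum\gamma_n=\infty$, the hypothesis gives $z_{n,a}-z_{n,a'}\to-\infty$.

\paragraph{Part (ii).}
For a recursion of the form \eqref{eq:sa} with $\sum\gamma_n^2<\infty$, the limit set is almost surely compact, connected, and invariant, and the flow restricted to it has no proper attractor (Bena\"im 1999, Section~4, Proposition~5.3, and Theorem~5.7). We also use the \emph{trapping principle}: a nonempty open set whose compact closure is mapped into it by the time-one flow contains an attractor whose basin includes the set (ibid., Lemma~5.2).

Suppose $\Lambda\cap\{W=y\}$ is nonempty. Following an orbit in both directions gives points of $\Lambda$ with $W>y$ and with $W<y$. The flow maps $\Lambda\cap\{W\ge y\}$ into $\Lambda\cap\{W>y\}$. The trapping principle then gives a proper attractor in $\Lambda$, a contradiction.

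\paragraph{Part (iii).}
Let $I$ be the support of $\theta^*$, so that $v_a(\theta^*)=\bar v(\theta^*)$ for $a\in I$. The eigenvalues at $\theta^*$ are those of the restriction to the face $I$, together with $v_a(\theta^*)-\bar v(\theta^*)$ for $a\notin I$. If one of the latter is positive, convergence to $\theta^*$ would eliminate every price in $I$ by part (i), which is impossible.

Otherwise, an unstable direction lies in the tangent space $T_I$ of the face. We use the following case of the nonconvergence theorem of Raimond and Tarr\`es (2023, Section~2.2). Consider \eqref{eq:sa} with $F$ of class $C^2$, bounded noise, and square-summable step sizes and remainders. Convergence to a linearly unstable rest point has probability zero if, on that event, the component $\varepsilon^+_{n+1}$ of the noise in the unstable subspace satisfies $\liminf_n\E[\|\varepsilon_{n+1}^+\|^2\mid\text{past}]>0$.

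To check this condition, let $a\in I$. With positive probability, every seller receives $a$ throughout a batch. At $\theta^*$, the vector $\Sigma(\theta^*)\overline D$ is then a positive multiple of $e_a-\theta^*$, because $u_{aa}>0$. These vectors span $T_I$, and $\sum_{a\in I}\theta^*_a(e_a-\theta^*)=0$. So every linear functional that is nonzero on $T_I$ takes both signs on them. The unstable component of the noise therefore has positive variance at $\theta^*$. By continuity, this variance is bounded below nearby.

\paragraph{Part (iv).}
By Bena\"im (1999, Theorem~7.3), an attractor contains $\Lambda$ with positive probability under two conditions. First, for each tolerance and window length, the conditional probability at step $n$ of any later deviation from the flow over such a window must tend to zero uniformly. This follows from \eqref{eq:sa} by the inequalities of Doob and Gronwall. Second, the basin must contain a point each of whose neighborhoods is visited with positive probability at arbitrarily late times.

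Let $\theta^*$ be viable with support $I$. At each step, suppose that all recommendations equal a price $a\in I$ minimizing $z_{n,a}-\log\theta_a^*$. This raises only $z_{n,a}$, by an amount between two fixed positive multiples of $\gamma_n$. The increments tend to zero and have infinite sum. Hence the numbers $z_{n,a}-\log\theta_a^*$, $a\in I$, tend to infinity while their differences tend to zero. Along this path $\theta_n\to\theta^*$, and each finite part of the path has positive probability. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:drift}.}
With $t=\theta/(1-\theta)$, Bayes' rule gives
\begin{equation}\label{eq:edge}
v_H=\frac{\omega t\,U_{HH}+U_{HL}}{\omega t+1},\qquad v_L=\frac{t\,U_{LH}+\omega U_{LL}}{t+\omega}.
\end{equation}
Expanding the definition of $\Psi$ shows that $2\omega B=\omega^2(U_{HH}-U_{LL})-(U_{LH}-U_{HL})$. Therefore
\[
\Delta=\frac{\omega\,(-g_Ht^2+2Bt-g_L)}{(\omega t+1)(t+\omega)},\qquad \Delta(0)=-g_L,\qquad \Delta(1)=-g_H.
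\]
The quadratic has a positive root exactly when $B\ge\sqrt{g_Lg_H}$, that is, when $\Psi\ge0$. This proves (i) and (ii).

For (iii), let $\mu_H=\omega t/(\omega t+1)$ and $\mu_L=t/(t+\omega)$, so that $0<\mu_L<\mu_H<1$. Then
\[
\mu_LU_{LH}+(1-\mu_L)U_{LL}=c=v_H<\mu_HU_{LH}+(1-\mu_H)U_{LL}.
\]
Hence $U_{LH}>U_{LL}$, and so $c>U_{LL}>U_{HL}$. Since $c$ is a strict convex combination of $U_{HH}$ and $U_{HL}$, we also have $c<U_{HH}$. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:long}.}
Part (i) follows from Proposition~\ref{prop:drift}(i) and Lemma~\ref{lem:tools}(i).

\paragraph{Part (ii).}
Apply Lemma~\ref{lem:tools}(ii) with $W=\pm\theta$. It shows that $\Lambda$ contains only rest points, and hence is a single rest point. The point $1$ is linearly unstable, and so is $\theta_-$ when $\psi>0$. Lemma~\ref{lem:tools}(iii) excludes them. When $\psi>0$, both $0$ and $\theta_+$ are linearly stable, and Lemma~\ref{lem:tools}(iv) applies. Expected profit is $p_Hv_H+p_Lv_L$. At $\theta_+$ it equals $c>U_{LL}$, whereas at $0$ it is an average of $U_{LL}$ and $U_{HL}<U_{LL}$.

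\paragraph{Part (iii).}
We follow Cao and Hu. Let $z_n$ and $z_\pm$ be the log-odds of $\theta_n$ and $\theta_\pm$, and let $f(z)$ be the drift in this coordinate. With $s$ the logistic function, \eqref{eq:edge} gives
\[
|f'(z)|\le\osc\Pi\,\bigl[s'(z+\log\omega)+s'(z-\log\omega)\bigr]<\tfrac12\osc\Pi .
\]
Thus $T_n(z)=z+\gamma_nf(z)$ is strictly increasing and fixes the zeros of $f$. For $b=\infty$, an orbit starting in a component of $\{f\ne0\}$ stays there and is monotone. Since $\sum\gamma_n=\infty$, it tends to the endpoint indicated by the sign of $f$.

For $b<\infty$, write $z_{n+1}=T_n(z_n)+X_{n+1}-X_n$, where $X$ is a martingale with $X_0=0$. Each round of batch $n$ contributes an increment of size $O(\gamma_n/b)$. The maximal Azuma--Hoeffding inequality gives $\PP(\sup_n|X_n|\ge x)\le2e^{-c_1bx^2}$ for a constant $c_1>0$.

Let $z_0>z_-$ and $y=\min\{z_0,z_+\}$. If $\theta_n\to0$, there is a first $n$ with $z_n\le z_-$. Let $j<n$ be the last index with $z_j\ge y$. Then $T_j(z_j)\ge T_j(y)\ge y$, and the drift is positive at indices strictly between $j$ and $n$. Hence $z_-\ge y+X_n-X_j$, so $2\sup|X|\ge y-z_-$. If $z_0<z_-$, the same argument shows that reaching $[z_-,\infty)$ requires $2\sup|X|\ge z_--z_0$. Both gaps are at least $\min\{4,z_+-z_-\}\,|\theta_0-\theta_-|$, which proves the bound. \qed

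\bigskip
\noindent\textbf{Proof of Lemma~\ref{lem:contender}.}
Let all sellers independently price high with probability $x$. The two left-hand sides are the total expected profits earned at $H$ and at $L$. Fix a consumer. If some contender prices low, the consumer buys at $L$. This has probability $1-x^\nu$.

Suppose instead that all contenders price high. On $\mathcal H$, the seller with the best-ranked high offer is a contender, so that offer is available. It beats the outside option and the low offers of all noncontenders, and the consumer buys at $H$. Off $\mathcal H$, the outside option beats every available offer. This proves both formulas, and \eqref{eq:curv} follows from the convexity of $x^\nu$. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:threshold}.}
The argument applies to any continuous pair $(\pi_H,\pi_L)$ satisfying the hypotheses. The two functions in \eqref{eq:curv} vanish at $0$ and at $1$, respectively. Their chord slopes from those points show that $\pi_H$ and $\pi_L$ are nondecreasing.

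\paragraph{Step 1: A convex function with two known zeros.}
Suppose $\psi(\rho)\ge0$. Take a zero of $\Delta$, with odds $t$ and common value $c$, and define
\[
A(x)=x\,(\pi_H(x)-c),\qquad C(x)=(1-x)\,(\pi_L(x)-c).
\]
Then $A$ is convex and $C$ is concave. By \eqref{eq:edge}, the equalities $v_H=c$ and $v_L=c$ read
\[
tA(\rho)+A(q)=0,\qquad tC(\rho)+C(q)=0 .
\]
By Proposition~\ref{prop:drift}(iii), $A$ and $C$ are positive at $\rho$ and negative at $q$. Thus $s=A(\rho)/C(\rho)=A(q)/C(q)$ is positive. The function $\Phi=A-sC$ is convex and vanishes at $q$ and at $\rho$.

At $x_s=s/(1+s)$, we have $\Phi(x_s)=-x_s\,g(x_s)<0$. Convexity forces $x_s\in(q,\rho)$, and then $\Phi>0$ outside $[q,\rho]$.

\paragraph{Step 2: Every higher fidelity has positive drift.}
Let $\rho<\rho'<1$ and $q'=1-\rho'$. Since $\pi_L$ is nondecreasing, $C(\rho')>0>C(q')$. Put $t'=-C(q')/C(\rho')>0$. Then
\[
t'C(\rho')+C(q')=0,\qquad t'A(\rho')+A(q')=t'\Phi(\rho')+\Phi(q')>0 .
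\]
At fidelity $\rho'$ and odds $t'$, we therefore have $v_H>c=v_L$. Proposition~\ref{prop:drift} gives $\psi(\rho')>0$.

\paragraph{Step 3: The endpoints.}
The function $\psi$ is continuous, with $\psi(1/2)<0$ and $\psi(1)=\pi_H(1)-\pi_L(0)$. If $\Gamma>1$, it has a zero, and Step~2 gives uniqueness and the signs. Conversely, if $\psi(\rho)\ge0$ for some $\rho<1$, then $\pi_H(1)\ge\pi_H(\rho)>c>\pi_L(q)\ge\pi_L(0)$, so $\Gamma>1$. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:entry}.}
Multiply all profits by $N$, which leaves the threshold unchanged. Write $[k]_x=1+x+\dots+x^{k-1}$, with $[0]_x=0$. Lemma~\ref{lem:contender} becomes
\[
\pi_H(x)=r\,\E[x^{\nu-1}\one_{\mathcal H}],\qquad \pi_L(x)=\E\,[\nu]_x\le\frac1{1-x}.
\]
By \eqref{eq:edge}, lowering $\pi_H$ and raising $\pi_L$ lowers $\Delta$ pointwise, and so weakly raises the threshold. If the changes are strict on $(0,1)$, the threshold rises strictly.

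\paragraph{Part (i).}
Since $\nu\le N$, we have $\pi_H(x)\ge\pi_L(0)\,\Gamma x^{N-1}$ and $\pi_L(x)\le\pi_L(0)[N]_x$. The right-hand sides are a common multiple of the Bertrand payoffs with $r=\Gamma$. Moreover, $\pi_H(1)<\pi_L(1)\le N\pi_L(0)$ gives $\Gamma<N$. Hence $[N]_x>\Gamma x^{N-1}$ on $[0,1]$, so that Bertrand market satisfies Assumption~\ref{ass}. The comparison gives the bound. The limit follows from part (ii) with $s_N=N$ and $Z=1$.

\paragraph{Part (ii).}
Suppose the stated condition holds, and fix $\rho<1$. For every $j$, $\pi_H(\rho)\le r\PP(\nu_N\le j)+r\rho^j$, so $\limsup_N\pi_H(\rho)\le1$. The inequality $g(0)>0$ says that $\PP(\nu_N=1)<1/r$, which gives $\pi_L(q)\ge1+q(1-1/r)$. For large $N$ we thus have $\pi_H(\rho)<\pi_L(q)$, and $\psi(\rho)<0$ by Proposition~\ref{prop:drift}(iii). Hence $\rho_c(N)\to1$.

For the converse, expand \eqref{eq:psi}:
\begin{align*}
\psi(\rho)&=\rho^2[\pi_H(\rho)-\pi_L(q)]-q^2[\pi_L(\rho)-\pi_H(q)]-2\rho q\sqrt{g(\rho)g(q)}\\
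&\ge r\,\E\rho^{\nu_N+1}-1-2\sqrt{\rho q}.
\end{align*}
Suppose that for some $j$ and $d>0$, $r\PP(\nu_N\le j)\ge1+d$ along a subsequence. Then $\psi(\rho)\ge(1+d)\rho^{j+1}-1-2\sqrt{\rho q}$ along it. This is positive at some fixed $\rho<1$, so $\rho_c(N)\not\to1$.

For the rate, fix $\tau'>0$ and set $q=\tau'/s_N$. Then $\pi_H(\rho)\to r\E e^{-\tau'Z}$, $\pi_H(q)\to0$, $\pi_L(q)\to1$, and $q^2g(\rho)\le q\to0$. Thus $\psi(\rho)\to r\E e^{-\tau'Z}-1$. This limit is positive for $\tau'<\tau$ and negative for $\tau'>\tau$, and Proposition~\ref{prop:threshold} gives the claim.

\paragraph{Part (iii).}
Here $\nu_N=\#\{i:\xi_i>\max_k\xi_k-\delta\}$. For $2\le j\le N$, let $Y_{j,N}$ be the $j$th largest taste. Given $Y_{j,N}=y$, the $j-1$ larger tastes are distributed as independent draws conditioned to exceed $y$. Therefore
\[
\PP(\nu_N\ge j)=\E\Bigl[\bigl(1-\bar G(Y_{j,N}+\delta)/\bar G(Y_{j,N})\bigr)^{j-1}\Bigr].
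\]
By log-concavity, the integrand is nondecreasing in $Y_{j,N}$. As sellers are added, $Y_{j,N}$ increases to the top of the support. Hence $\PP(\nu_N\ge j)$ increases to $(1-\beta)^{j-1}$. Also, $\PP(\nu_{N+1}=N+1)>0$. It follows that entry lowers $\pi_H$ and raises $\pi_L$, strictly on $(0,1)$. This preserves Assumption~\ref{ass} and strictly raises $\rho_c$.

If $\beta=0$, part (ii) gives $\rho_c(N)\to1$. If $\beta>0$, then $\nu_N$ converges to a geometric law, and
\[
\pi_H(x)\to\frac{r\beta}{1-(1-\beta)x},\qquad \pi_L(x)\to\frac1{1-(1-\beta)x}.
\]
This limiting pair satisfies \eqref{eq:curv} and has $\Gamma=r>1$. It satisfies Assumption~\ref{ass} because $g$ increases with $N$. By Proposition~\ref{prop:threshold}, its index has a unique zero and changes sign there. Clearing denominators in \eqref{eq:psi} shows that this zero solves \eqref{eq:limit}. Pointwise convergence of the indices gives convergence of the thresholds. \qed

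\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:nothreshold}.}
Let $N=100$. The menu consists of $L$ with margin $1$, $H$ with margin $11/10$, and $K-2$ higher prices that no consumer accepts. Each consumer inspects $k$ sellers chosen uniformly at random and buys at the lowest acceptable price found, breaking ties uniformly. There are four types:
\[
\begin{array}{l|cccc}
\text{mass}&5/4&1&1/5&1/1000\\
\text{sellers inspected}&1&3&2&100\\
\text{highest acceptable price}&H&H&L&L
\end{array}
\]
Multiply profits by $N$. Then $u_{HH}=2.475>2.451=u_{LL}$.

\paragraph{Step 1: The low price is the unique best reply.}
Suppose rivals' prices are i.i.d.\ and equal $L$ with probability $x$. Per unit mass, a type inspecting $k$ sellers contributes demand $[k]_{1-x}$ at $L$. If it accepts $H$, it contributes at most $k(1-x)^{k-1}$ at $H$. The advantage of $L$ over $H$ is therefore at least
\[
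-\tfrac18+(3-3x+x^2)-3.3(1-x)^2+\tfrac15(2-x)+\frac{[100]_{1-x}}{1000}
=-\tfrac1{40}+3.4x-2.3x^2+\frac{[100]_{1-x}}{1000}.
\]
Since $3.4x-2.3x^2\ge x$, this is positive for $x\ge1/40$. For $x\le1/40$, it is positive because $[100]_{1-x}\ge40(1-0.975^{100})>36$. In particular, $g_L,g_H>0$.

\paragraph{Step 2: The index changes sign twice.}
Fix $\rho$ and let $K\to\infty$. Then $\omega\to\infty$, and the probability that an error lands on $L$ or $H$ vanishes. Hence
\begin{align*}
\lim\frac{\Psi}{\omega^2}=\lim\,(U_{HH}-U_{LL})
&=\frac1{10}\Bigl(\frac54+[3]_q\Bigr)-\frac{[2]_q}5-\frac{[100]_q}{1000}\\
&=\frac{(q-\frac12)^2}{10}-\frac{[100]_q}{1000}.
\end{align*}
This is negative at $q=1/2$. At $q=1/4$ and $q=3/4$, it exceeds $\frac1{160}-\frac4{1000}>0$. Fix $K>4$ large enough that $\Psi$ has these three signs.

\paragraph{Step 3: The dynamics.}
The unacceptable prices have $v_a=0$, while $v_L$ is bounded below by a positive constant. Lemma~\ref{lem:tools}(i) eliminates them. At $\rho=1/2$, it then eliminates $H$, by Proposition~\ref{prop:drift}(i) and continuity. At the other two fidelities, the rest point $\theta_+$ is linearly stable along the edge $\{L,H\}$, and its remaining eigenvalues equal $-\bar v<0$. Lemma~\ref{lem:tools}(iv) completes the proof. \qed

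\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:linear}.}
Identify prices with their indices. Put $c=\zeta\lambda<1$ and $\sigma=cP^*/h=\phi\lambda K$. The assumption $Jh\le P^*/2$ gives $\sigma+cj\ge\sigma/2$ for all $j$. In mode $m$, a rival's expected index is $\lambda m$, so
\[
U_{jm}=(P^*)^2+h^2\bigl[-j^2+(\sigma+cj)m\bigr].
\]
All $u_{jj}$ are positive. In comparing mean scores, we drop the constant and the factor $h^2$. With $\bar m=\sum_jj\theta_j$, this leaves
\[
v_j=-j^2+(\sigma+cj)E_j,\qquad E_j=\E[M\mid S_i=j]=w_jj+(1-w_j)\bar m .
\]
For the pair $L=0$, $H=1$, we have $g_L=1$, $g_H=1-c$, and $\Psi=(\omega^2-1)(\sigma+c)-(\omega+\sqrt{1-c})^2$. Thus $\Psi$ has the sign of the left side of \eqref{eq:linthr} minus the right side. As $\lambda$ runs over $(0,1)$, the left side increases from $0$ to $\zeta(1+P^*/h)>1$, and the right side decreases from $\infty$ to $1$. So $\rho_c$ exists and is unique, and $\Psi$ has the sign of $\rho-\rho_c$.

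\paragraph{Step 1: A bound valid on the whole simplex.}
Let $\rho<\rho_c$. On the edge $\{0,1\}$, the pair $(E_1,E_0)$ traces the curve $y(1-y')=\omega^2y'(1-y)$ in $[0,1]^2$. By Proposition~\ref{prop:drift}(i), $(\sigma+c)y-\sigma y'<1$ on this curve.

Now take any $\theta$ and any function $\chi$ from modes to $[0,1]$, and let $\chi_j=\E[\chi(M)\mid S_i=j]$. Since $Q_{mj}/Q_{m0}\in[1/\omega,\omega]$, we have $p_j\chi_j\le\omega p_0\chi_0$ and $p_0(1-\chi_0)\le\omega p_j(1-\chi_j)$. Multiplying gives the cross-ratio bound familiar from Birkhoff (1957),
\[
\chi_j(1-\chi_0)\le\omega^2\chi_0(1-\chi_j).
\]
So $\chi_0$ is at least the value $y'$ on the curve at $y=\chi_j$. Consequently,
\begin{equation}\label{eq:star}
\sigma(\chi_j-\chi_0)<1-c\chi_j .
\end{equation}

\paragraph{Step 2: Elimination below the threshold.}
We eliminate prices in the order $-J,J,-(J-1),J-1,\dots,-1,1$. By Lemma~\ref{lem:tools}(i) and compactness, it suffices to show that each price scores strictly less than price $0$ on the face that remains at its turn.

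Suppose $\theta$ is supported on $\{-k,\dots,k\}$, with $k\ge1$. Since $E_{-k}\le\bar m$ and $E_0=(1-w_0)\bar m$,
\[
v_{-k}-v_0\le-k^2-ck\bar m+\sigma w_0\bar m .
\]
If $\bar m\le0$, this is at most $-(1-c)k^2<0$. If $\bar m>0$, use \eqref{eq:star} with $\chi(m)=\one\{m\ne0\}$. Here $\chi_{-k}\ge1-\theta_0$ and $\chi_0=(1-w_0)(1-\theta_0)$, where $\theta_0$ denotes the weight on price $0$. So $\sigma w_0(1-\theta_0)<1$. Since $\bar m\le k(1-\theta_0)$, we obtain $v_{-k}-v_0<-k^2+k\le0$.

Suppose next that $\theta$ is supported on $\{-(k-1),\dots,k\}$. Use \eqref{eq:star} with $\chi(m)=(m+k-1)/(2k-1)$ on this set. It gives $\sigma(E_k-E_0)<2k-1-c(E_k+k-1)$. Therefore
\[
v_k-v_0=-k^2+ckE_k+\sigma(E_k-E_0)<-(k-1)^2+c(k-1)(E_k-1)\le0,
\]
because $E_k\le k$. Hence $\theta_n\to e_0$ almost surely.

\paragraph{Step 3: Two attractors above the threshold.}
The point $e_0$ is linearly stable, since $v_j-v_0=-j^2$ there. For $\rho>\rho_c$, the point $\theta_+$ on the edge $\{0,1\}$ is linearly stable along that edge. At this point $\bar m\in(0,1)$, $E_1\ge\bar m$, and $E_j=\bar m$ for $j\notin\{0,1\}$. For such $j$,
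\[
v_j-v_1\le(1-j)(1+j-c\bar m)<0 .
\]
So $\theta_+$ is linearly stable in the full simplex. Lemma~\ref{lem:tools}(iv) completes part (i).

\paragraph{Step 4: Fine grids.}
Set $\lambda=y/K$ with $y>0$ fixed. Then $\omega\to1+y$, and the two sides of \eqref{eq:linthr} tend to $\phi y$ and $1+2/y$. By monotonicity, the critical value of $K\lambda$ tends to the positive root of $\phi y^2=y+2$. Since $K\rho=K\lambda+1-\lambda$, part (ii) follows.

\paragraph{Step 5: A trapping region for price $m$.}
For $d\ge0$, let $\mathcal B_d$ be the set on which $\theta_j\le\theta_m/(6m)$ for $-m\le j<m$, and $\theta_j\le d\,\theta_m$ for $|j|>m$. On $\mathcal B_0$, we have $\theta_m\ge3/4$ and $m/2\le\bar m\le E_m\le m$. Also,
\[
E_m-E_j=(w_m-w_j)(m-\bar m)+w_j(m-j)\ge w_j(m-j),
\]
and hence
\[
v_m-v_j\ge(m-j)\bigl[cE_m+(\sigma+cj)w_j-(m+j)\bigr].
\]
For $|j|>m$, we have $w_j=0$, and the two factors are nonzero with the same sign. For $-m\le j<m$, suppose the constraint on $\theta_j$ binds. Then $\theta_j\ge1/(8m)$. Since $\kappa\le1/(K\lambda)\le\epsilon/m$, we get $w_j\ge1/(1+8\epsilon)$. Moreover, $\sigma\ge\phi m/\epsilon=4(1+8\epsilon)m$. Thus $(\sigma+cj)w_j\ge2m>m+j$, and again $v_m>v_j$.

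By compactness, these strict inequalities persist on $\mathcal B_d$ for small $d>0$. Each ratio $\theta_j/\theta_m$ then decreases wherever its constraint binds, so the flow maps $\mathcal B_d$ into its relative interior. By the trapping principle and Lemma~\ref{lem:tools}(iv), $\Lambda\subset\mathcal B_d$ with positive probability. On that event, Lemma~\ref{lem:tools}(i) eliminates all $|j|>m$. So $\Lambda\subset\mathcal B_0$, which proves part (iii). \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:folk}.}
All constants depend only on the game, and $\rho\to1$ corresponds to $\kappa\to0$. The entries $U_{am}$ are smooth in $\kappa$ and equal $u_{am}$ at $\kappa=0$. Since $\theta_a(1-w_a)\le\kappa$, formula \eqref{eq:v} gives $\theta_av_a=\theta_au_{aa}+O(\kappa)$ uniformly on the simplex.

\paragraph{Step 1: The limit set is close to a vertex.}
Let $W=\sum_a\theta_au_{aa}$ and $\mu=1-\max_a\theta_a$. Because the $u_{aa}$ are distinct and $1-\sum_a\theta_a^2\ge\mu$,
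\begin{equation}\label{eq:Wdot}
\dot W=\sum_a\theta_av_a(u_{aa}-W)=\frac12\sum_{a,a'}\theta_a\theta_{a'}(u_{aa}-u_{a'a'})^2+O(\kappa)\ge c_0\mu-C_0\kappa
\end{equation}
with $c_0>0$. Wherever $\dot W\le0$, the value $W$ is therefore within $C_1\kappa$ of some $u_{mm}$. By Lemma~\ref{lem:tools}(ii), $W(\Lambda)$ lies in the union of these intervals. For small $\kappa$ they are disjoint, so by connectedness $W(\Lambda)$ lies in the interval around a single $u_{mm}$.

The rates $v_a-\bar v$ are uniformly bounded, so $\mu(t)\ge e^{-Ct}\mu(0)$ along the flow. Integrate \eqref{eq:Wdot} over one unit of time from any point of the invariant set $\Lambda$. This gives $2C_1\kappa\ge c_0e^{-C}\mu-C_0\kappa$, so $\mu=O(\kappa)$ on $\Lambda$. The value of $W$ identifies the nearby vertex as $e_m$. Hence $1-\theta_m\le C_2\kappa$ on $\Lambda$.

\paragraph{Step 2: Rescaling decouples the dynamics.}
For $a\ne m$, put $y_a=\theta_a/\kappa$. Then
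\[
v_a=\frac{y_aU_{aa}+(U\theta)_a}{1+y_a},\qquad v_m=\frac{\theta_mU_{mm}+\kappa(U\theta)_m}{\theta_m+\kappa},\qquad \theta_m=1-\kappa\sum_{a\ne m}y_a .
\]
The field $\dot y_a=y_a(v_a-\bar v)$ is therefore smooth in $(y,\kappa)$ near $[0,C_2]^{K-1}\times\{0\}$. At $\kappa=0$, it is
\begin{equation}\label{eq:dec}
\dot y_a=y_a\,\frac{T_a-G_ay_a}{1+y_a},\qquad T_a=u_{am}-u_{mm}\ne0,\quad G_a=u_{mm}-u_{aa}\ne0 .
\end{equation}
Each coordinate has a rest point at $0$, with eigenvalue $T_a$. If $T_a/G_a>0$, it has a second one at $T_a/G_a$, whose eigenvalue has the sign of $-G_a$. Enlarge $C_2$ so that it exceeds all these values.

Thus \eqref{eq:dec} has finitely many rest points $y^0$, each with a nonsingular diagonal Jacobian. By the implicit function theorem, applied within the face containing $y^0$, each continues to a rest point $y^\kappa=y^0+O(\kappa)$ with the same support and stability type. A stable one exists exactly when no $a$ has $T_a>0>G_a$, that is, when $m$ is sustainable. It is then unique, with $y^0_a=T_a^+/G_a$. This defines $\theta^{(m)}$.

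\paragraph{Step 3: The limit set is one rest point.}
Fix a small $d>0$. For small $\kappa$, the sign of $\dot y_a$ agrees with \eqref{eq:dec} whenever $y_a$ is at least $d$ away from the rest points of that coordinate. Lemma~\ref{lem:tools}(ii), with $W=\pm y_a$, excludes all such values from $\Lambda$. By connectedness, $\Lambda$ lies in the cube of radius $d$ around a single $y^0$.

Let $s_a$ be the sign of the $a$th eigenvalue at $y^0$, and let $V(y)=\sum_as_a(y_a-y_a^\kappa)^2$. For small $d$ and $\kappa$, the Jacobian throughout the cube is close to the diagonal Jacobian at $y^0$. Hence $\dot V>0$ on the cube except at $y^\kappa$. On the compact invariant set $\Lambda$, the derivative $\dot V$ vanishes wherever $V$ is largest or smallest. Both extremes are thus attained at $y^\kappa$, so $V$ is constant on $\Lambda$. Then $\dot V=0$ on $\Lambda$, and $\Lambda=\{y^\kappa\}$.

Every point of the simplex is viable. Lemma~\ref{lem:tools}(iii) excludes the unstable rest points, and Lemma~\ref{lem:tools}(iv) gives each stable one positive probability. \qed

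\end{document}
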